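\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newcommand{\girth}{\operatorname{girth}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{High girth packings by gluing, and three other short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alon's paper \cite{Al} opens with the theorem that two graphs of high
girth and small degrees can be packed so that their union has high
girth. Our main contribution is a short proof of a slightly stronger
statement. It glues the graphs together one vertex at a time, and needs
neither an initial packing nor a count of short cycles. Since \cite{Al}
is a collection of unrelated results, we also give short proofs of three
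of its other principal theorems, on list coloring, linear codes and
connected domination. The four sections are independent of each other.
\end{abstract}

\section{Packing with high girth by gluing}

A {\em placement} of two $n$-vertex graphs identifies their vertex sets
by a bijection. The {\em combined graph} is the resulting multigraph, in
which all edges of both graphs are kept. We regard two parallel edges as
a cycle of length $2$, so a placement is a {\em packing}, that is, it is
edge-disjoint, exactly when the combined graph has girth at least $3$.
Sauer and Spencer \cite{SS} showed that graphs with maximum degrees
$d_1,d_2$ have a packing whenever $2d_1d_2<n$. Alon
(\cite{Al}, Theorem 1.1) showed that for small degrees one can even keep
the girth large. We prove his theorem in the following form.

\begin{theo}
\label{t11}
Let $G_1=(V_1,E_1)$ and $G_2=(V_2,E_2)$ be graphs on $n$ vertices, both
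of girth at least $g>2$, with maximum degrees $d_1$ and $d_2$. Put
$D=d_1+d_2$, and let $k\ge 0$ be an integer such that
\begin{equation}
\label{e11}
1+D+D(D-1)+\ldots+D(D-1)^{k-1}<n.
\end{equation}
Then some placement of $G_1,G_2$ has a combined graph of girth at least
$\min\{g,k+1\}$. In particular, if $k\ge 2$ this placement is a packing.
\end{theo}

The bound in \cite{Al} is $\min\{g,k\}$. For $k\le 1$ the assertion,
both there and here, concerns placements only, as a packing need not
exist: consider $K_{3,3}$ and a perfect matching on six vertices.

The only earlier proof we know of is the one in \cite{Al}. It starts
from a Sauer--Spencer packing, maximizes the girth, and then minimizes
the number of shortest cycles. It swaps two distant vertices and goes
through six cases to track the cycles that the swap creates. The idea of
an exchange with a distant vertex is retained here, but we apply it to a
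{\em partial} placement, in which short cycles never appear. This follows
the pattern of the construction of regular graphs of high girth by
Erd\H{o}s and Sachs \cite{ES}, with identifications of vertices taking
the role of their edges. That distant vertices can be identified without
harming the girth is well known, see, e.g., \cite{GJV}.

\subsection{Proof}

To {\em glue} two distinct vertices $x,y$ of a multigraph $F$ is to
identify them, keeping all edges (an edge $xy$ becomes a loop, which is a
cycle of length $1$). The resulting multigraph $F'$ satisfies
\begin{equation}
\label{e12}
\girth(F')=\min\{\girth(F),\ \dist_F(x,y)\}.
\end{equation}
Indeed, the cycles of $F'$ are precisely the $x$--$y$ paths of $F$ and
the cycles of $F$ that miss $x$ or $y$, and every other cycle of $F$
contains an $x$--$y$ path.

Put $\ell=\min\{g,k+1\}$. The disjoint union of $G_1$ and $G_2$ has girth
at least $\ell$. Glue in it as many disjoint pairs from $V_1\times V_2$
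as possible, subject to the resulting multigraph $H$ having girth at
least $\ell$. If $n$ pairs are glued we are done, so suppose that
$a\in V_1$ and $b\in V_2$ are unglued.

All degrees in $H$ are at most $D$, and so is the {\em sum} of the
degrees of $a$ and $b$. Hence for every $i\ge1$ at most $D(D-1)^{i-1}$
vertices lie at distance exactly $i$ from the set $\{a,b\}$. By
(\ref{e11}), fewer than $n$ vertices other than $b$ lie within distance
$k$ of this set. The members of $V_1$ give $n$ distinct vertices of $H$
other than $b$, so some $a'\in V_1$ is at distance at least
$k+1\ge\ell$ from both $a$ and $b$.

If $a'$ were unglued then, by (\ref{e12}), we could glue it to $b$. Thus
$a'$ is glued to some $b'\in V_2$. Undo this gluing and call the result
$F$. By (\ref{e12}), $\girth(F)\ge\ell$ and $\dist_F(a',b')\ge\ell$.
Since ungluing cannot decrease distances, in $F$
\[
\mbox{$a'$ is at distance at least $\ell$ from $b$,}\qquad
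\mbox{$b'$ is at distance at least $\ell$ from each of $a,b,a'$.}
\]
Glue $a'$ to $b$. Afterwards $b'$ is still at distance at least $\ell$
from $a$, because any path from $b'$ to $a$ begins with a path of $F$
from $b'$ to one of $a,b,a'$. Now glue $a$ to $b'$. By (\ref{e12}) both
steps keep the girth at least $\ell$. We have replaced one glued pair by
two, contradicting the choice of $H$. \hfill $\Box$

\medskip
\noindent
{\bf Remark:}\, Starting with no glued pairs, the proof finds the
placement in exactly $n$ rounds, each consisting of one breadth-first
search and at most two gluings. For $D\ge1$ this takes time $O(Dn^2)$.

\section{List coloring of complete multipartite graphs}

The choice number $ch(G)$ is the least $s$ such that $G$ can be properly
colored from any lists of $s$ colors given to its vertices. Write
$K_{m*k}$ for the complete multipartite graph with $k$ classes of $m$
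vertices each. Alon \cite{Al92} determined the order of magnitude of
$ch(K_{m*k})$, and Gazit and Krivelevich \cite{GK} found its asymptotics
for fixed $k$. The following is Theorem 3.1 of \cite{Al}.

\begin{theo}
\label{t21}
As $m,k\to\infty$, at any relative rate, $ch(K_{m*k})=(1+o(1))k\ln m$.
\end{theo}

In \cite{Al} each of the two bounds is proved separately in two ranges of
the parameters. Below one argument serves for each bound.

\subsection{The upper bound}

As in \cite{Al}, we give colors to random classes and rescue the at most
$k$ vertices for which this fails. There the rescue uses a random reserve
of colors set aside in advance. No reserve is needed if the colors are
handled one at a time, as in on-line list coloring \cite{Sc,Zh}. This
also improves the estimate $k(\ln m+\ln\ln m+20)$ of \cite{Al}.

\begin{prop}
\label{p22}
For all $m,k\ge1$, $ch(K_{m*k})\le\lceil k\ln m\rceil+k$.
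\end{prop}

\begin{proof}
Put $r=\lceil k\ln m\rceil$ and let all lists have $r+k$ colors. We go
over the colors in a fixed order, calling a vertex {\em urgent} once it
has had $r$ failures, in the following sense. If the current color is in
the list of an uncolored urgent vertex, give it to one such vertex and to
no other. Otherwise draw one of the $k$ classes uniformly at random. Each
uncolored vertex with this color in its list receives the color if it
lies in the drawn class, and has a {\em failure} if it does not. The
resulting partial coloring is proper.

Whenever a vertex takes part in a draw, it fails with conditional
probability $1-1/k$. It thus becomes urgent with probability at most
$(1-1/k)^r\le 1/m$, so in some outcome at most $k$ vertices ever become
urgent. Suppose that in this outcome $v$ remains uncolored. Each color in
its list was either a failure for $v$ or the color given to another
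urgent vertex. An urgent vertex has no further failures, so the list has
at most $r+(k-1)$ colors if $v$ became urgent, and at most $(r-1)+k$ if
it did not. Both are impossible.
\end{proof}

\subsection{The lower bound}

We use the random lists of \cite{Al92,Al} and, as in \cite{Al}, replace
each color by many copies. The simplification comes from applying this to
a construction with a bounded number $q$ of classes.

\begin{prop}
\label{p23}
For every integer $q\ge4$, all $m>m_0(q)$ and all $k\ge q$,
\[
ch(K_{m*k})>\lfloor k/q\rfloor\,\lfloor (q-3)\ln m\rfloor .
\]
\end{prop}

\begin{proof}
Put $t=\lfloor(q-3)\ln m\rfloor$, and let $A_1,\ldots,A_m$ be independent
uniformly random $t$-subsets of a set $U$ of size $qt$. A fixed
$t$-subset of $U$ is disjoint from $A_i$ with probability
\[
\prod_{j=0}^{t-1}\Big(1-\frac{t}{qt-j}\Big)\ge\Big(1-\frac1{q-1}\Big)^t
\ge e^{-t/(q-2)}\ge m^{-1+1/(q-2)}.
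\]
It therefore meets all the $A_i$ with probability at most
$\exp(-m^{1/(q-2)})$. As $U$ has only $2^{qt}\le m^{q^2}$ subsets, for
large $m$ we can fix the $A_i$ so that no set of at most $t$ elements
meets all of them.

Give the $i$th vertex of every class the list
$A_i\times\{1,\ldots,\lfloor k/q\rfloor\}$. A proper coloring from these
lists uses more than $t$ colors on each class, hence more than $kt$ in
total. But there are only $qt\lfloor k/q\rfloor\le kt$ colors.
\end{proof}

As $m,k\to\infty$, the two propositions place $ch(K_{m*k})/(k\ln m)$
between $1-3/q-o(1)$ and $1+o(1)$ for every fixed $q\ge4$. This proves
Theorem \ref{t21}.

\section{Sampling the coordinates of a linear code}

Let $V\subseteq F^n$ be a subspace of dimension $k\ge1$ over an arbitrary
field $F$, in which every nonzero vector has at least $\delta n$ nonzero
coordinates, where $\delta>0$. Choose $i_1,\ldots,i_m\in\{1,\ldots,n\}$
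uniformly and independently, and put
$V_m=\{(v_{i_1},\ldots,v_{i_m}):v\in V\}$. Saraf and Yekhanin \cite{SY}
showed that a sample whose size does not depend on $F$ typically retains
a constant fraction of the relative distance. Alon (\cite{Al}, Theorem
6.4) showed that it retains almost all of it. With explicit constants his
result reads as follows.

\begin{theo}
\label{t31}
Let $B>2$ be an integer and put $A=8(B+1)^2/\delta$. If $m\ge 2kA\ln A$,
then with probability at least $1-e^{-m/A}$ the code $V_m$ has dimension
$k$ and minimum distance at least $\frac{B-1}{B+1}\delta m$.
\end{theo}

Note that $2kA\ln A=O(\frac{B^2k}{\delta}\log\frac B\delta)$ and
$m/A=\Omega(\delta m/B^2)$, as in \cite{Al}. The proof there uses
VC-dimension, the Sauer--Perles--Shelah Lemma and double sampling. We use
instead the sample compression idea of Littlestone and Warmuth (see
\cite{FW}). We need only Chernoff's bound (\cite{JLR}, Theorem 2.1): a
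binomial random variable with mean $\mu$ is below $(1-\eta)\mu$ with
probability at most $e^{-\eta^2\mu/2}$, for $0<\eta<1$.

\subsection{Proof}

Put $\eta=1/(B+1)$, and call a nonzero $v\in V$ {\em bad} if fewer than
$(1-2\eta)\delta m$ of $v_{i_1},\ldots,v_{i_m}$ are nonzero. If no vector
is bad, then $V_m$ has the required dimension and distance.

For each $J\subseteq\{1,\ldots,m\}$ of size $k-1$ choose a nonzero
$v^J\in V$ that vanishes at the coordinates $i_j$, $j\in J$, by a rule
depending only on these $i_j$. If some $v$ is bad, then so is some $v^J$.
Indeed, the sampled coordinates at which $v$ vanishes, viewed as linear
functionals on $V$, span a space of dimension at most $k-1$. If $J$
contains the indices of a basis chosen among them, then $v^J$ vanishes at
all of them.

Fix $J$ and condition on $(i_j)_{j\in J}$. At each of the other $m-k+1$
samples $v^J$ is nonzero, independently, with probability at least
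$\delta$. Since $k\le\eta m$, we have
$\mu=\delta(m-k+1)\ge(1-\eta)\delta m$, and thus
$(1-2\eta)\delta m\le(1-\eta)\mu$. So $v^J$ is bad with probability at
most $e^{-\eta^2\mu/2}\le e^{-\eta^2\delta m/4}=e^{-2m/A}$.

The number of sets $J$ is at most $(em/k)^k\le e^{m/A}$. The last
inequality holds because $\ln(ex)/x$ decreases for $x\ge1$ and is at most
$1/A$ at $x=2A\ln A$, as $A\ge128$. The union bound completes the proof.
\hfill $\Box$

\section{Greedy connected domination}

Write $\gamma_c(G)$ for the least size of a dominating set of $G$ that
induces a connected subgraph. For connected $n$-vertex graphs of minimum
degree at least $k$, Caro, West and Yuster \cite{CWY} proved that
$\gamma_c(G)\le(1+o(1))\frac{n\ln(k+1)}{k+1}$ as $k\to\infty$. Alon
(\cite{Al}, Theorem 7.4) sharpened this to
$\frac n{k+1}(\ln(k+1)+4)-2$. Since $n\ge k+1$, that bound is a
consequence of the next one.

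\begin{theo}
\label{t41}
Every connected $n$-vertex graph $G$ of minimum degree at least $k$
satisfies
\[
\gamma_c(G)<\frac n{k+1}(\ln(k+1)+3)-1.
\]
\end{theo}

The proof in \cite{Al} takes a random dominating set, estimates its
number of components, and merges them by an averaging argument, combining
the estimates through a concave cost function. We observe that the
averaging argument alone suffices, if it is started from the empty set
and applied to the {\em pieces} used in the approximation algorithm of
Guha and Khuller \cite{GuK}. For the components of a dominating set, the
recurrence (\ref{e41}) below appears in the work of Li and Zhou
\cite{LZ}.

\subsection{Proof}

We may assume $k\ge1$. Put $\nu=n/(k+1)\ge1$, and let $N[W]$ be the closed
neighborhood of a vertex set $W$. The {\em pieces} of a set $S$ are the
components of $G[S]$ and the single vertices outside $N[S]$. Let $x$
denote their number. If $S\ne\emptyset$ and $x=1$, then $S$ is a
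connected dominating set. If $G[W]$ is connected, then the pieces of
$S\cup W$ are the component containing $W$ and the old pieces that miss
$N[W]$. Thus if $N[W]$ meets $j$ pieces, adding $W$ lowers $x$ by $j-1$.

Pick one vertex in each piece. Their closed neighborhoods have total size
at least $(k+1)x$, so some vertex lies in at least $\lceil x/\nu\rceil$
of them. Adding it to $S$, which we call a {\em greedy step}, leaves
$x'\le x+1-\lceil x/\nu\rceil$ pieces. In particular
\begin{equation}
\label{e41}
x'-\nu\le(1-1/\nu)(x-\nu).
\end{equation}
Start with $S=\emptyset$, $x=n$, and make $t=\lceil\nu\ln(k+1)\rceil$
greedy steps. By (\ref{e41}) we then have $x-\nu\le e^{-t/\nu}n\le\nu$.
While $x>\nu$ every greedy step lowers $x$, so at most
$\lfloor2\nu\rfloor-\lfloor\nu\rfloor$ further steps give
$x\le\lfloor\nu\rfloor$.

Finally, while $x>1$ we can lower $x$ by adding at most two vertices. Let
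$C$ be a component of $G[S]$. The other pieces miss $N[C]$, so by
connectivity some vertex $w$ is at distance exactly $2$ from $C$. Let $u$
be a neighbor of $w$ in $N[C]$. Then $N[u]$ meets $C$, and $N[w]$ meets
another piece, since $w$ is either a piece itself or is dominated by a
component other than $C$. So we can add $W=\{u,w\}$. Altogether
\[
\gamma_c(G)\le t+(\lfloor2\nu\rfloor-\lfloor\nu\rfloor)
+2(\lfloor\nu\rfloor-1)<\nu(\ln(k+1)+3)-1,
\]
as required. \hfill $\Box$

\end{document}
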